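\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\HH{\mathbb H}
\def\Im{\operatorname{Im}}
\def\diag{\operatorname{diag}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cla}[theo]{Claim}
\newtheorem{remark}[theo]{Remark}

\begin{document}
\title[Small cuspidal eigenvalues]{On a surface with hyperbolic cusps, all $2g-3+n$ non-zero small eigenvalues can be cuspidal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Otal and Rosas conjectured that a hyperbolic surface of genus $g\geq2$ with $n$ cusps has at most $2g-3$ small cuspidal eigenvalues. We solve the same problem for Riemannian metrics with hyperbolic cusps, the setting in which the known topological arguments work. There the optimal bound is $2g-3+n$, so there is no bound in terms of the genus. Our metrics have curvature $-1$ outside finitely many arbitrarily small discs. The number of small cuspidal eigenvalues remains unbounded if the spectrum of the universal cover must start arbitrarily near $\frac14$. The case of constant curvature remains open.

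\medskip
\noindent R\'ESUM\'E. Pour une m\'etrique \`a $n$ pointes hyperboliques en genre $g\geq2$, le nombre maximal de petites valeurs propres paraboliques vaut $2g-3+n$. Il est atteint par des m\'etriques de courbure $-1$ hors de disques arbitrairement petits.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a surface of type $(g,n)$, obtained by removing $n\geq1$ points from a closed orientable surface $\bar S$ of genus $g$, and let $\tilde S$ be its universal cover. A smooth metric on $S$ \emph{has hyperbolic cusps} if every puncture has a neighbourhood isometric to the quotient of a horoball $\{y>y_0\}$ of the half-plane $\HH$ by $z\mapsto z+1$. We call $y$ the \emph{height}. We write $\lambda_0(\tilde S)$ for the bottom of the spectrum of $-\Delta$ on $\tilde S$; it equals $\frac14$ when the whole metric is hyperbolic.

An eigenvalue of $-\Delta$ in $L^2(S)$ is \emph{small} if it is $\leq\lambda_0(\tilde S)$. An eigenfunction is \emph{cuspidal} if its mean vanishes on all sufficiently high horocycles of all the cusps. Let $N(S)$ be the dimension of the space spanned by the cuspidal eigenfunctions with small eigenvalue.

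We say that a metric is \emph{$\epsilon$-hyperbolic} if it is the product of a complete hyperbolic metric of finite area by $1+\varrho$, where $\varrho\geq0$ is smooth and is supported in finitely many discs whose areas and diameters, in the new metric, add up to less than $\epsilon$. Such a metric has hyperbolic cusps.

\begin{theo}\label{main}
For all $g\geq2$, $n\geq1$ and $\epsilon>0$, there is an $\epsilon$-hyperbolic metric on the surface of type $(g,n)$ with $N(S)=2g-3+n$.
\end{theo}

Otal and Rosas proved that a hyperbolic surface of type $(g,n)$ has at most $2g-2+n$ small eigenvalues, zero included \cite[Th\'eor\`eme 2]{OR}. Ballmann, Matthiesen and Mondal extended this to all complete metrics \cite{BMM}. The constants are not cuspidal, so $N(S)\leq 2g-3+n$ and Theorem \ref{main} is optimal. Buser's construction \cite{Bus} gives surfaces with the maximal number of small eigenvalues, but it does not make them cuspidal.

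The cuspidal spectrum was expected to be much smaller. For hyperbolic metrics, $N(S)=0$ in genus $0$ and $1$ \cite{Hu,O}, and in higher genus Otal bounded the cuspidal multiplicity of each small eigenvalue by $2g-3$ \cite{O}. Neither statement involves $n$. This led Otal and Rosas to conjecture that $N(S)\leq2g-3$ for every hyperbolic surface of genus $g\geq2$ \cite{OR}. Mondal verified this near certain boundary strata of moduli space \cite{M}; see \cite{BMP} for a recent discussion. In contrast, the total number of small eigenvalues grows linearly with $n$ in fixed genus \cite{HT}.

The nodal arguments of \cite{O,OR} use the curvature through two facts: the shape of the cusps, and the inequality $\lambda\leq\lambda_0(\tilde S)$. Otal and Rosas suggested that a finer study of nodal sets near the cusps would be needed for their conjecture. Theorem \ref{main} shows that no argument resting on those two facts alone can prove it, in any type with $g\geq2$. Such an argument cannot even lower the bound $2g-3+n$ by one. We have not settled the conjecture itself, which concerns curvature exactly $-1$.

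\

In the examples of Theorem \ref{main}, $\lambda_0(\tilde S)$ is close to $0$. This is not the cause of the phenomenon.

\begin{theo}\label{quarter}
For all $g\geq2$, $n\geq1$ and $\epsilon>0$, there is an $\epsilon$-hyperbolic metric on the surface of type $(g,n)$ with $\lambda_0(\tilde S)>\frac14-\epsilon$ and $N(S)\geq n/2$.
\end{theo}

\noindent{\bf Method.} We start from a hyperbolic surface with a reflection and an odd eigenfunction $h$, which is cuspidal by symmetry. Near the mirror we add \emph{resonators}: very concentrated bumps of the conformal factor, tuned to the eigenvalue of $h$. They create eigenfunctions which are all nearly proportional to $h$ away from the bumps. These functions are nevertheless orthogonal, because much of their mass lies in the bumps.

Two conditions must be met. The new eigenvalues must be small, which holds if the resonators interact more strongly on the surface than on its universal cover. The constant terms of the eigenfunctions must also vanish exactly. For this we put a second family of resonators high in the cusps. Their response varies so quickly with the frequency that they act independently on the different eigenfunctions, and Brouwer's theorem concludes.

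The scheme of solving a finite-dimensional limit problem and then using its stability is due to Colin de Verdi\`ere \cite{CV2}. Our resonators are frequency-dependent versions of the point interactions of \cite{AGHH,CV1}. Testing cuspidality under a perturbation against Eisenstein series goes back to \cite{CV1,PS1}, where it serves to destroy cusp forms.

Section 2 describes the effect of the resonators on the surface and on its universal cover. Section 3 cancels the constant terms. Sections 4 and 5 construct the initial hyperbolic surfaces.

\section{The spectrum of a surface with resonators}

In this section and the next, $S_0$ is a \emph{mirror surface}. This means a hyperbolic surface of finite area together with
\begin{itemize}
\item an orientation-reversing isometric involution $\iota$ which preserves each cusp;
\item a simple eigenvalue $\lambda_*=s(1-s)$, with $\frac12<s<1$, whose real unit eigenfunction $h$ satisfies $h\circ\iota=-h$.
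\end{itemize}
The fixed set of $\iota$, the \emph{mirror}, is a union of geodesics and contains a vertical ray in each cusp. The function $h$ is cuspidal and vanishes on the mirror. A point of the mirror is \emph{regular} if the normal derivative $\partial_nh$ is non-zero there. Since $h$ is analytic and is determined by its Cauchy data on an arc, the other points are isolated.

Let $E_p(x,s')$ be the Eisenstein series of the cusp $p$. A pole in $(\frac12,1)$ has as residue a non-cuspidal eigenfunction \cite[Chapter 6]{I}, so there is none at $s'=s$. Put $E_p=E_p(\cdot,s)$. In the cusp $p'$ we have
\begin{equation}\label{eis}
E_p=\delta_{pp'}\,y^s+O(y^{1-s}).
\end{equation}

Let $k_\lambda(d)$ be the kernel of $(-\Delta-\lambda)^{-1}$ on $\HH$, as a function of the distance. For $\lambda<\frac14$ it is positive and increases with $\lambda$. The function $k_\lambda(d)+\frac1{2\pi}\log d$ extends continuously to $d=0$.

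For $\lambda$ near $\lambda_*$, let $G_\lambda$ be the operator on $L^2(S_0)$ which equals $(-\Delta-\lambda)^{-1}$ on $h^\perp$ and vanishes on $h$. The kernel $R(x,x')$ of $(-\Delta+2)^{-1}$ is the sum of $k_{-2}$ over the lifts of $x'$. With $R_x=R(x,\cdot)\in L^2(S_0)$, the spectral theorem gives
\begin{equation}\label{res}
G_\lambda(x,x')=R(x,x')+\langle T_\lambda(-\Delta)R_x,R_{x'}\rangle,
\end{equation}
where
$$
T_\lambda(\mu)=\frac{(\lambda+2)(\mu+2)}{\mu-\lambda}\quad(\mu\neq\lambda_*),\qquad T_\lambda(\lambda_*)=-(\lambda_*+2).
$$
The operator $T_\lambda(-\Delta)$ is bounded and holomorphic in $\lambda$. Hence $G_\lambda(x,x')-k_\lambda(d(x,x'))$ extends continuously to the diagonal. We write $G_\lambda(x,x)$ for the value of this extension, and we put $G=G_{\lambda_*}$.

\

\noindent{\bf Definition.} Fix a smooth radial probability measure $\nu$ with compact support in the unit disc of $\RR^2$, and set
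$$
c=\lim_{d\to0}\Big(k_{\lambda_*}(d)+\frac{\log d}{2\pi}\Big)-\frac1{2\pi}\iint\log|\xi-\xi'|\,d\nu(\xi)\,d\nu(\xi').
$$
A \emph{family of resonators} is a finite list $(x_j,a_j,b_j,v_j)$, $1\leq j\leq J$. The $x_j$ are distinct regular points, $a_j$ and $v_j$ are real, and $b_j>0$. For small $\eta>0$, move $x_j$ along the normal to the mirror by the signed distance $\sqrt\eta\,v_j/\partial_nh(x_j)$, and call the new point $x_j^\eta$. Define a mass $m_j$ and a radius $r_j$ by
$$
m_j=\frac{\eta}{\lambda_*^2b_j},\qquad \frac1{2\pi}\log\frac1{r_j}+c=\frac{\lambda_*b_j}{\eta}-a_j .
$$
Let $\nu_j$ be the image of $\nu$ under $\xi\mapsto\exp_{x_j^\eta}(r_j\xi)$, and let $\varrho\,dA=\sum m_j\nu_j$. The surface $S_\eta$ is $S_0$ with its metric multiplied by $1+\varrho$.

\

The discs which carry $\varrho$ have area $O(\eta)$ and diameter $O(\sqrt\eta)$ in $S_\eta$. So $S_\eta$ is $\epsilon$-hyperbolic for small $\eta$. Since $r_j$ is exponentially small,
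\begin{equation}\label{hv}
\eta^{-1/2}h=v_j+o(1)\quad\text{on the support of }\nu_j.
\end{equation}

In this section $x_j,a_j,b_j$ are fixed. The vector $v=(v_j)$ varies in a compact set, $\tau$ varies in a compact disc of $\CC$ centred at $0$, and $\lambda=\lambda_*+\eta\tau$. All estimates are uniform in $(\tau,v)$ as $\eta\to0$.

Consider the operator $\mathcal A_j=(\lambda m_j)^{-1}-k_\lambda$ on $L^2(\nu_j)$, a space which we identify with $L^2(\nu)$. We have $(\lambda m_j)^{-1}=\lambda_*b_j/\eta-b_j\tau+O(\eta)$. In the coordinate $\xi$, the kernel $k_\lambda$ is the sum of a constant, of the kernel $-\frac1{2\pi}\log|\xi-\xi'|$, which defines a bounded operator, and of a term $o(1)$. Its mean is $\lambda_*b_j/\eta-a_j+o(1)$, by the choice of $r_j$. Splitting $L^2(\nu_j)$ into the constants and the functions of mean zero, we obtain
\begin{equation}\label{block}
\mathcal A_j=\begin{pmatrix}a_j-b_j\tau+o(1)&O(1)\\ O(1)&\lambda_*b_j/\eta+O(1)\end{pmatrix}.
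\end{equation}

\begin{prop}\label{reduction}
For small $\eta$ there are a square matrix $M_\eta(\tau,v)$ of size $1+J$ and linear forms $c_{p,\eta}(\tau,v)$ in the variables $(t,\sigma)\in\CC\times\CC^J$, one for each cusp $p$, with the following properties.
\begin{enumerate}
\item They are continuous in $(\tau,v)$, holomorphic in $\tau$, and real for real $\tau$.
\item As $\eta\to0$ they converge uniformly to
$$
M=\begin{pmatrix}-\tau&-v^{T}\\ -v&\diag(a_j-b_j\tau)-\big(G(x_i,x_j)\big)\end{pmatrix},
\qquad c_p=\sum_j\sigma_jE_p(x_j).
$$
\item Suppose that $\tau$ is real and that a real vector $(1,\sigma)$ is annihilated by $M_\eta$ and by all the $c_{p,\eta}$. Then $S_\eta$ has a cuspidal eigenfunction with eigenvalue $\lambda_*+\eta\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
The eigenvalue equation of $S_\eta$, written on $S_0$, is $(-\Delta-\lambda)f=\lambda\varrho f$. Given $t\in\CC$ and $q_j\in L^2(\nu_j)$, let $q\in L^2(S_0)$ be the density of $\sum q_j\nu_j$, and put
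$$
f=\eta^{-1/2}\,t\,h+G_\lambda q .
$$
Consider the system
\begin{equation}\label{system}
-\tau t-\eta^{-1/2}\int hq=0,\qquad \frac{q_j}{\lambda m_j}-f=0\ \text{ in }L^2(\nu_j).
\end{equation}
The first equation gives $(-\Delta-\lambda)f=q$, and the others give $q=\lambda\varrho f$. So a solution with $t=1$ yields a non-zero eigenfunction of $S_\eta$.

Write $q_j=\sigma_j+q_j^0$, with $\sigma_j$ constant and $q_j^0$ of mean zero. On the product of the $i$-th and $j$-th discs, the kernel $G_\lambda-\delta_{ij}k_\lambda$ equals $G(x_i,x_j)+o(1)$. By \eqref{hv} and \eqref{block}, the operator defined by \eqref{system}, in the variables $(t,\sigma)$ and $q^0$, is therefore
$$
\begin{pmatrix}M+o(1)&O(1)\\ O(1)&\diag(\lambda_*b_j/\eta)+O(1)\end{pmatrix}.
$$
The last block has an inverse of norm $O(\eta)$. The second row thus determines $q^0$ as a linear function of $(t,\sigma)$, of norm $O(\eta)$. Substitution in the first row defines $M_\eta$.

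Write $\lambda=s'(1-s')$ with $s'$ near $s$, and define $c_{p,\eta}(t,\sigma)=\int E_p(\cdot,s')\,q$. Properties (1) and (2) follow from the construction. For (3), note that above the support of $\varrho$ the mean of $f$ on the horocycles of the cusp $p$ is $\alpha_py^{1-s'}$ for some $\alpha_p$, because $f\in L^2$. Apply Green's formula to $f$ and $E_p(\cdot,s')$ on the surface truncated at a height tending to infinity. It gives $c_{p,\eta}=(2s'-1)\alpha_p$.
\end{proof}

We turn to the universal cover. Fix $\Lambda$ with $\lambda_*<\Lambda<\frac14$. Let $\Sigma\subset\HH$ be the set of all lifts of the points $x_j$. A quantity indexed by $j$ is also regarded as indexed by the lifts of $x_j$.

\begin{prop}\label{bottom}
Suppose that there are positive numbers $w_j$ and $C$ such that $a_j-b_j>C/w_j$ for all $j$ and
\begin{equation}\label{schur}
\sum_{z'\in\Sigma\setminus\{z\}}w_{z'}\,k_\Lambda(d(z,z'))\Big(\frac{\Im z'}{\Im z}\Big)^{1/2}\leq C\qquad\text{for all }z\in\Sigma.
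\end{equation}
Then $\lambda_0(\tilde S_\eta)\geq\lambda_*+\eta$ for small $\eta$.
\end{prop}

\begin{proof}
Take $\tau=1$. Let $q$ be the density of a finite sum $\sum q_z\nu_z$ on $\HH$, with $q_z\in L^2(\nu_z)$ real. We first show that
\begin{equation}\label{bs}
\langle q,(-\Delta-\lambda)^{-1}q\rangle\leq\sum_z\frac{\|q_z\|^2}{\lambda m_z}.
\end{equation}
Between the discs attached to $z\neq z'$, the kernel $k_\lambda$ is at most $(1+o(1))k_\Lambda(d(z,z'))$, uniformly in $z,z'$. Schur's test with the weight $w_z(\Im z)^{1/2}$ and \eqref{schur} bound the total contribution of these pairs by $(1+o(1))\sum (C/w_z)\|q_z\|^2$. On the other hand, \eqref{block} gives $\mathcal A_j\geq a_j-b_j-o(1)$. This proves \eqref{bs}.

Let $\phi\in C_c^\infty(\HH)$, and take $q=\lambda\varrho\phi$, that is $q_z=\lambda m_z\phi$. The right side of \eqref{bs} is then $X=\lambda\int\varrho\phi^2=\int q\phi$. The operator $-\Delta-\lambda$ is positive on $\HH$, so the Cauchy--Schwarz inequality gives
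$$
X^2\leq X\int\big(\|\nabla\phi\|^2-\lambda\phi^2\big).
$$
Hence $\int\|\nabla\phi\|^2\geq\lambda\int(1+\varrho)\phi^2$.
\end{proof}

The sums in \eqref{schur} will be estimated as follows.

\begin{lem}\label{sums}
Let $\Sigma'\subset\HH$ have at most $m$ points in each ball of radius $1$. Let $z$ be at distance at least $\delta$ from $\Sigma'\setminus\{z\}$, where $0<\delta\leq\frac12$. Then
$$
\sum_{z'\in\Sigma'\setminus\{z\}}k_\Lambda(d(z,z'))\Big(\frac{\Im z'}{\Im z}\Big)^{1/2}\leq C(\Lambda)\,m\log\frac1\delta .
$$
The sum of the $k_{-2}(d(z,z'))$ obeys the same bound, with an absolute constant.
\end{lem}

\begin{proof}
There are $O(m)$ points within distance $2$ of $z$, and each contributes $O(\log\frac1\delta)$. For the other points, the summand is at most a constant times its mean on the unit ball about $z'$. These balls cover each point at most $m$ times. The integrals of the two summands over $\HH$ are $(\frac14-\Lambda)^{-1}$ and $\frac12$.
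\end{proof}

\section{The constant terms of the new eigenfunctions}

We say that distinct points of $S_0$ are \emph{$\delta$-separated} if all their lifts to $\HH$ are at mutual distance at least $\delta$.

\begin{prop}\label{criterion}
Given $0<\delta\leq\frac12$ and $0<\Lambda<\frac14$, there is a constant $C_0$ with the following property. Let $S_0$ be a mirror surface with $\lambda_*<\Lambda$. Let $x_1,\dots,x_K$ be $\delta$-separated regular points such that, as quadratic forms,
$$
\big(G(x_i,x_j)\big)\geq(C_0+4)\,\mathrm{Id}.
$$
Then for every $\epsilon>0$ there is an $\epsilon$-hyperbolic metric on the same surface with $\lambda_0(\tilde S)>\lambda_*$ and with $K+1$ distinct small cuspidal eigenvalues.
\end{prop}

\begin{proof}
The number of lifts of the $x_j$ in a unit ball is bounded in terms of $\delta$. Let $C_0$ be the resulting bound in Lemma \ref{sums}.

\medskip
\emph{The main resonators.} Put $b_j=1$. Choose $a_j\in(C_0+2,C_0+3)$ so that
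$$
H=\big(G(x_i,x_j)\big)-\diag(a_j)
$$
has simple spectrum. This is possible because the discriminant of its characteristic polynomial is a non-zero polynomial in the $a_j$. The matrix $H$ is positive definite. Choose $v\in\RR^K$ of norm $<1$ which is orthogonal to no eigenvector of $H$, and let
$$
A=\begin{pmatrix}0&-v^T\\-v&-H\end{pmatrix}.
$$
The eigenvalues of $A$ are at most $\|v\|<1$. If $(0,\sigma)$ were an eigenvector of $A$, then $\sigma$ would be an eigenvector of $H$ orthogonal to $v$. So $A$ has $K+1$ simple eigenvalues $\tau_i<1$, with eigenvectors $(1,\sigma^i)$.

\medskip
\emph{The correctors.} Fix $\gamma$ with $s+\frac12<\gamma<2s$. Let $Y$ be large and $L=Y^\gamma$. For each cusp $p$ and each $l=1,\dots,K+1$, choose a regular point $z_{pl}$ in that cusp, at a height between $lY$ and $lY+1$. We put there a resonator with parameters
$$
a_{pl}=(l+1)L,\qquad b_{pl}=L,\qquad v_{pl}=LY^{-s}u_{pl}.
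$$
The vector $u\in\RR^{n(K+1)}$ is the unknown. It varies in a closed ball $B$, to be chosen independently of $Y$.

The lifts of the $z_{pl}$ are at mutual distance at least a constant times $1/Y$, and a unit ball contains $O(Y)$ of them. Take $w=1$ for the main resonators and $w=(YL)^{-1/2}$ for the correctors. By Lemma \ref{sums}, the sum in \eqref{schur} is at most
$$
C_0+O\big((Y/L)^{1/2}\log Y\big).
$$
Since $\gamma>1$, this is at most $C_0+1$ for large $Y$. Moreover $a_j-b_j>C_0+1$, and $a_{pl}-b_{pl}\geq L>(C_0+1)(YL)^{1/2}$. Proposition \ref{bottom} shows that, for $Y$ large and then $\eta$ small,
\begin{equation}\label{above}
\lambda_0(\tilde S_\eta)\geq\lambda_*+\eta\qquad\text{for all }u\in B.
\end{equation}

We also need the size of $G$ at the correctors. The number $\|R_z\|^2$ is the sum, over the lifts of $z$, of the kernel of $(-\Delta+2)^{-2}$ on $\HH$. This kernel is $O(e^{-3d/2})$, so $\|R_{z_{pl}}\|^2=O(Y)$. By \eqref{res} and Lemma \ref{sums},
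\begin{equation}\label{size}
G(z_{pl},z_{p'l'})=O(Y\log Y),\qquad G(z_{pl},x_j)=O(Y^{1/2}).
\end{equation}

\medskip
\emph{The limit $Y\to\infty$.} Apply Proposition \ref{reduction} to the whole family. In $M$ and $M_\eta$, substitute $\sigma_{pl}=Y^{-s}\zeta_{pl}$ for the variables of the correctors, and divide their rows by $LY^{-s}$. Make the same substitution in the linear forms. We now write $\sigma$ for the main variables only. By \eqref{size}, the rows of $M$ become
\begin{align*}
&-\tau t-v\cdot\sigma+O(Y^{\gamma-2s})\,\zeta,\\
&-tv-(H+\tau)\sigma+O(Y^{1/2-s})\,\zeta,\\
&-tu_{pl}+(l+1-\tau)\zeta_{pl}+O(Y^{s+1/2-\gamma})\,\sigma+O(Y^{1-\gamma}\log Y)\,\zeta .
\end{align*}
All four error terms tend to $0$. The limit matrix $M_\infty(\tau,u)$ is block triangular, with diagonal blocks $A-\tau$ and $\diag(l+1-\tau)$. Its determinant has a simple zero at each $\tau_i$, and its kernel there is spanned by
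$$
t=1,\qquad\sigma=\sigma^i,\qquad\zeta_{pl}=\frac{u_{pl}}{l+1-\tau_i}.
$$
By \eqref{eis}, the form $c_p$ tends to $\sum_j\sigma_jE_p(x_j)+\sum_ll^s\zeta_{pl}$. The value of this limit on the vector above is
$$
F_{pi}(u)=\sum_{j=1}^K\sigma^i_jE_p(x_j)+\sum_{l=1}^{K+1}\frac{l^s\,u_{pl}}{l+1-\tau_i}.
$$
The Cauchy matrix $\big((l+1-\tau_i)^{-1}\big)_{i,l}$ is invertible. So $F=(F_{pi})$ is an affine bijection of $\RR^{n(K+1)}$. Let $u^0$ be its zero and $F'$ its linear part. We take for $B$ the unit ball about $u^0$.

\medskip
\emph{The exact solution.} By taking $Y$ large and then $\eta$ small, we make the rescaled $M_\eta$ and $c_{p,\eta}$ as close as we wish to these limits. This holds uniformly for $u\in B$ and for $\tau$ in a disc whose interior contains the $\tau_i$.

By Rouch\'e's theorem, $\det M_\eta$ has exactly one zero $\tau_i(u)$ near each $\tau_i$. It is real, since the zeros are symmetric under conjugation, and it is continuous in $u$. The columns of $M_\infty(\tau_i,u)$ other than that of $t$ are linearly independent, and they do not depend on $u$. Fix an invertible maximal square submatrix of them. Cramer's rule for the corresponding submatrix of $M_\eta$ shows that the kernel at $\tau_i(u)$ is spanned by a real vector with $t=1$. This vector is continuous in $u$ and close to the one found above.

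Let $\hat F_{pi}(u)$ be the value of $c_{p,\eta}$ on this vector. The map $\hat F$ is continuous and uniformly close to $F$ on $B$. Therefore
$$
u\longmapsto u-F'^{-1}\hat F(u)=u^0-F'^{-1}\big(\hat F(u)-F(u)\big)
$$
sends $B$ into itself. At a fixed point, given by Brouwer's theorem, $\hat F(u)=0$. By Proposition \ref{reduction}, the $K+1$ distinct numbers $\lambda_*+\eta\tau_i(u)$ are then cuspidal eigenvalues of $S_\eta$. They are small by \eqref{above}, because $\tau_i(u)<1$.
\end{proof}

To check the hypothesis of Proposition \ref{criterion}, we will use the following lower bound.

\begin{lem}\label{lower}
Let $x_1,\dots,x_K$ be $\delta$-separated points of the mirror. Let $(\phi_m)$ be a finite orthonormal family of real eigenfunctions, with eigenvalues $\mu_m\neq\lambda_*$, whose span contains all eigenspaces below $\lambda_*$. Then
$$
\big(G(x_i,x_j)\big)\geq\Big(\sum_m\frac{(\lambda_*+2)\,\phi_m(x_i)\phi_m(x_j)}{(\mu_m+2)(\mu_m-\lambda_*)}\Big)-C(\delta)\,\mathrm{Id}.
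$$
\end{lem}

\begin{proof}
The first term of \eqref{res}, with $k_{\lambda_*}$ subtracted on the diagonal, is bounded in terms of $\delta$ by Lemma \ref{sums}. In the second term, the $\phi_m$ contribute the displayed sum, and $h$ contributes $0$. On the rest of the spectrum, $T_{\lambda_*}$ is positive.
\end{proof}

\section{Proof of Theorem \ref{main}}

Put $K=2g-4+n\geq1$. We build $S_0$ from $K+2$ pairs of pants.

Double a pair of pants $P_+$ along two of its cuffs, and call the second copy $P_-$. This gives a torus with two boundary curves, exchanged by a reflection. Let $P_0$ be a pair of pants with two cuffs of the same length as these curves, equipped with the reflection that exchanges the two cuffs. Glue $P_0$ to $P_+\cup P_-$ equivariantly. If $K=1$, the third end of $P_0$ is a cusp and the construction is finished.

If $K\geq2$, the third end is a cuff, on which the reflection fixes two opposite points. Let $S'$ be a surface of genus $g-2$ with $n$ cusps and one boundary geodesic, made of $K-1$ pairs of pants glued so that their seams match. The reflections of these pants in their seams define a reflection of $S'$. Glue $S'$ to $P_0$ so that the fixed points on the cuff match.

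The result has type $(g,n)$ and carries a reflection $\iota$. This reflection preserves each cusp and exchanges $P_+$ and $P_-$. It preserves each of the other $K$ pairs of pants, and we denote their set by $I$. Each cuff $e$ is given the length $\ell\omega_e$, where $\ell$ is small and
$$
\omega_e=\begin{cases}1/(4K)&\text{between $P_+$ and $P_-$,}\\ 1&\text{between $P_\pm$ and $P_0$,}\\ W&\text{otherwise.}\end{cases}
$$
The constant $W$ is chosen below.

We recall what happens when cuffs are pinched \cite{CC}. The eigenvalues below $\frac14$ of the limit surface are approached, with their multiplicities, by eigenvalues of $S_0$, and there is no other limit point in $[0,\frac14)$. Along subsequences, orthonormal eigenfunctions converge to orthonormal eigenfunctions, uniformly on compact sets. The presence of cusps changes nothing. Indeed, eigenfunctions of the limit can be cut off and used as test functions. Conversely, if $f$ has eigenvalue $\lambda$ and $\chi$ is a cutoff supported in the collars and cusps, then
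$$
\Big(\frac14-\lambda\Big)\int\chi^2f^2\leq\int\|\nabla\chi\|^2f^2,
$$
so no mass is lost in the limit.

Here all the cuffs are pinched, and there is a first-order description \cite{Bur,CCV}. Let $D$ be the operator on the Euclidean space $\RR^{K+2}$, with coordinates indexed by the pants, whose quadratic form is
$$
\langle D\xi,\xi\rangle=\sum_e\omega_e(\xi_{P(e)}-\xi_{P'(e)})^2 .
$$
Here $P(e)$ and $P'(e)$ are the two sides of $e$. Let $\theta_0\leq\dots\leq\theta_{K+1}$ be its eigenvalues. The collar of $e$ has capacity $(1+o(1))\ell\omega_e/\pi$, and each pair of pants has area $2\pi$. So the first $K+2$ eigenvalues of $S_0$ are
$$
\mu_m=\frac{\ell}{2\pi^2}\big(\theta_m+o(1)\big).
$$
Along a subsequence, their eigenfunctions tend on each pair of pants $P$ to the constants $\xi^m_P/\sqrt{2\pi}$, where $(\xi^m)$ is an orthonormal eigenbasis of $D$.

Let $e_\pm$ be the basis vectors of $P_\pm$. The only odd vector, up to scaling, is $e_+-e_-$, and its eigenvalue is $\theta=1+1/K$.

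\begin{cla}\label{graph}
For a suitable $W$, one has $\theta_0=0$, $\theta_1=\theta$ and $\theta_2>\theta$. Moreover, the inverse of $D-\theta$ on the even vectors satisfies $\langle(D-\theta)^{-1}\sigma,\sigma\rangle>0$ for every non-zero $\sigma$ supported on $I$.
\end{cla}

\begin{proof}
The pants of $I$ form a connected surface. As $W\to\infty$, the two lowest even eigenvalues therefore tend to those of the form restricted to the even vectors that are constant on $I$. These are $0$ and $1+2/K$. This gives the first assertion.

On the even vectors, the form $D-\theta$ is thus non-degenerate, with exactly one negative direction. It is negative on $e=e_++e_-$, whose Rayleigh quotient is $1<\theta$. So it is positive definite on the orthogonal complement of $e$ for this form. The vector $\xi=(D-\theta)^{-1}\sigma$ lies in that complement, since $\langle\sigma,e\rangle=0$. Hence $\langle\xi,\sigma\rangle=\langle(D-\theta)\xi,\xi\rangle>0$.
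\end{proof}

For small $\ell$, the eigenvalue $\lambda_*=\mu_1$ is simple and less than $\Lambda=\frac18$. Its eigenfunction is even or odd, and its limit is odd. So $S_0$ is a mirror surface.

Each pair of pants in $I$ converges to the thrice-punctured sphere with a reflection. In each of them, choose a regular point $x_j$ which converges to a point of the limit mirror. These $K$ points are $\delta$-separated, with $\delta$ independent of $\ell$. By Lemma \ref{lower},
$$
\ell\,\big(G(x_i,x_j)\big)\geq\pi\Big(\sum_{m\neq1}\frac{\xi^m_i\xi^m_j}{\theta_m-\theta}\Big)_{i,j\in I}+o(1).
$$
The matrix on the right is positive definite by Claim \ref{graph}. So Proposition \ref{criterion} applies for some small $\ell$, and gives $N(S)\geq K+1=2g-3+n$. The reverse inequality is the bound of \cite{BMM} quoted in the introduction. \qed

\section{Proof of Theorem \ref{quarter}}

We use the same construction with other lengths.

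Let $\mu(\beta)$ be the bottom of the Dirichlet spectrum of the orbifold with one cusp, one cone point of order $2$ and a geodesic boundary of length $\beta$. This orbifold is doubly covered by the pants with boundary lengths $(0,0,2\beta)$ and by the pants with boundary lengths $(\beta,\beta,0)$. So $\mu(\beta)$ is also the bottom of their Dirichlet spectra. The function $\mu$ is continuous and tends to $0$ with $\beta$. The orbifold is the convex core of the quotient of $\HH$ by a Hecke group, and the bottom of the spectrum of this quotient tends to $\frac14$ as $\beta\to\infty$ \cite{PS2}. Hence $\mu$ takes every value in $(0,\frac14)$. Each such value is a Dirichlet eigenvalue, with a positive eigenfunction.

Fix $\beta$ such that $\Lambda=\mu(\beta)$ lies in $(\frac14-\epsilon,\frac14)$. The double $X$ of the pants $(0,0,2\beta)$ is a sphere with four cusps. By odd reflection it has a unit eigenfunction $\psi$ with eigenvalue $\Lambda$. Fix a point $x$ on a seam with $\psi(x)\neq0$.

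Let $K=\lfloor(n-1)/2\rfloor$. Choose the pants decomposition of $S'$ so that it contains a chain of $n-1$ pairs of pants, and select $K$ disjoint couples of consecutive ones. Within each couple, give the common cuff the length $2\beta$ and glue as in the double. Give the two cuffs between $P_+$ and $P_-$ a length $\beta'$, such that $\lambda_\infty=\mu(\beta')$ lies in $(\frac14-\epsilon,\Lambda)$. Give all the remaining cuffs the length $\ell$, and let $\ell\to0$.

The limit has three kinds of components:
\begin{itemize}
\item a torus with two cusps, with eigenvalues $0$ and $\lambda_\infty$, the second eigenfunction being odd;
\item $K$ copies of $X$, with eigenvalues $0$ and $\Lambda$;
\item thrice-punctured spheres, with the eigenvalue $0$.
\end{itemize}
By the theorem of Otal and Rosas, these components have no other small eigenvalue. So for small $\ell$ the surface $S_0$ is a mirror surface, with $\lambda_*\to\lambda_\infty$. If $K=0$, then $S_0$ itself proves the theorem.

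Otherwise choose regular points $x_1,\dots,x_K$ which converge to the copies of $x$. For small $\ell$ they are $\delta$-separated, with $\delta$ depending only on $(X,x)$. Apply Lemma \ref{lower} to the eigenfunctions whose eigenvalues tend to $0$ or to $\Lambda$. Since $X$ has area $4\pi$, we get
$$
\big(G(x_i,x_j)\big)\geq\Big(\frac{(\lambda_\infty+2)\,\psi(x)^2}{(\Lambda+2)(\Lambda-\lambda_\infty)}-\frac{\lambda_\infty+2}{8\pi\lambda_\infty}-C(\delta)-o(1)\Big)\mathrm{Id}.
$$
The constant $C_0$ depends only on $\delta$ and $\Lambda$. If we choose $\lambda_\infty$ close enough to $\Lambda$ and then $\ell$ small, the right side exceeds $(C_0+4)\,\mathrm{Id}$. Proposition \ref{criterion} gives a metric with $\lambda_0(\tilde S)>\lambda_*>\frac14-\epsilon$ and $N(S)\geq K+1\geq n/2$. \qed

\section{Conclusion}

Our construction needs one small cuspidal eigenfunction to start from. The hypothesis $g\geq2$ cannot be dropped, because Otal's proof \cite{O} of Huxley's theorem \cite{Hu} applies in our setting.

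\begin{remark}
If $g\leq1$, then $N(S)=0$ for every metric with hyperbolic cusps.
\end{remark}

We recall the argument. Let $f$ be a cuspidal eigenfunction with small eigenvalue $\lambda$. In each cusp its first non-zero Fourier mode dominates, so its nodal set there consists of a positive even number of arcs ending at the puncture. By \cite{Che}, the closure of the nodal set in $\bar S$ is then a finite graph which contains all the punctures and has Euler characteristic $\leq0$. As $\chi(\bar S)\geq0$, some nodal domain $\Omega\subset S$ is a disc or an annulus. Lift $f|_\Omega$ to a cover of $S$ with trivial or cyclic fundamental group, and extend it by $0$. By amenability, the spectrum of this cover starts at $\lambda_0(\tilde S)$. The lift has Rayleigh quotient $\lambda\leq\lambda_0(\tilde S)$, so it is an eigenfunction. But it vanishes on an open set, which is impossible.

The maximum of $N(S)$ over the metrics with hyperbolic cusps is therefore known in every type. It is $0$ for $g\leq1$ and $2g-3+n$ for $g\geq2$.

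\

A proof of the Otal--Rosas conjecture, or of any bound independent of $n$, has to use a property which a change of the metric on arbitrarily small discs can destroy. Our resonators carry large curvature of both signs. This leaves two intermediate problems.

\

\noindent{\bf Question 1.} Is $N(S)$ bounded in terms of $g$ for negatively curved metrics with hyperbolic cusps?

\

\noindent{\bf Question 2.} Is $N(S)$ bounded in terms of $g$, a bound on the absolute value of the curvature, and a positive lower bound for $\lambda_0(\tilde S)$?

\end{document}
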